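\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Xo}{\mathring{X}}
\newcommand{\Yo}{\mathring{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Projected Richardson varieties]{A short proof of the Knutson--Lam--Speyer theorem on projected Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson, Lam and Speyer proved that the images in $G/P$ of the Richardson varieties of $G/B$ are normal and Cohen--Macaulay, have rational resolutions, and exhaust the subvarieties compatible with the standard Frobenius splitting. They also proved that the order complex of a Bruhat interval has a shellable ball as its image in $W/W_P$, and that for minuscule $G/P$ the varieties degenerate to the Stanley--Reisner schemes of these balls.

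We give a short proof of all these statements, in the same generality, starting from classical facts about Schubert varieties and Bruhat order. The proof needs no cohomology vanishing theorem, canonical divisor formula or standard monomial theory for Richardson varieties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction, and statement of the theorem}\label{sec:intro}

Let $G$ be a connected reductive group over an algebraically closed field $k$, let $B=B^+$ and $B^-$ be opposite Borel subgroups, and let $P\supseteq B$ be parabolic. Write $W\supseteq W_P$ for the Weyl groups of $G$ and $P$, and $W^P$ for the set of $w\in W$ that are shortest in their cosets $wW_P$. Put $X=G/B$ and $Y=G/P$. The letter $\pi$ stands for both $X\to Y$ and $W\to W/W_P$. Varieties are irreducible, and subvarieties are closed.

The \defn{Schubert cells} $\Xo_u=B^-uB/B$ and $\Xo^w=BwB/B$ have as closures the \defn{Schubert varieties} $X_u$ and $X^w$. For $a\in W/W_P$, the subsets $\Yo_a$, $\Yo^a$, $Y_a$, $Y^a$ of $Y$ are defined in the same way. To a pair $u\le w$ in Bruhat order one attaches a \defn{Richardson variety}, a \defn{projected Richardson variety} and a simplicial complex:
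\begin{gather*}
X_u^w=X_u\cap X^w,\qquad \Pi_u^w=\pi(X_u^w),\\
K_u^w=\{\pi(C): C\text{ is a chain in }[u,w]\}.
\end{gather*}
Our purpose is to give a simpler proof of the main theorem of \cite{KLS}.

\begin{thm*}[Knutson--Lam--Speyer]\
\begin{enumerate}
\item Every $\Pi_u^w$ is normal and Cohen--Macaulay, and has a rational resolution.
\item In positive characteristic, a subvariety of $G/P$ is compatible with the standard Frobenius splitting if and only if it is one of the $\Pi_u^w$.
\item Every $K_u^w$ is a shellable ball. Here $W$ may be any Coxeter group.
\item For minuscule $G/P$, the reverse lexicographic initial ideal of $\Pi_u^w$ is the Stanley--Reisner ideal of $K_u^w$.
\end{enumerate}
\end{thm*}

The four parts are Corollary~\ref{C:rational} and Theorems~\ref{T:only}, \ref{T:ball} and~\ref{T:initial}. The remaining terms are defined in the corresponding sections.

Each part rests on one observation. One may assume $w\in W^P$, and then $X_u^w\to\Pi_u^w$ is an isomorphism away from the boundary of the Schubert variety $Y^{\pi(w)}$. The obstructions to (1) are therefore killed by a power of an equation of that boundary. Since the boundary is compatibly split, they vanish. For (2), a splitting has a numerical rank at each point, equal to $p^{\dim V}$ at a general point of any compatibly split $V$. By transversality this rank is constant on $\Xo_u\cap\Xo^w$. For (3), a lemma on increasing chains identifies the first facet containing a given face. The same lemma, read downwards, shows that a ridge lies in at most one other facet. For (4), we remove the variables of a monomial one at a time. Each removal replaces the ideal of $\Pi_u^w$ by the ideal of some $\Pi_z^w$, or by the unit ideal.

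Besides general algebraic geometry, we assume the basic theory of Schubert varieties and their splitting \cite{BK}, the irreducibility of Richardson varieties, Dyer's theorem on reflection orders, and the Danaraj--Klee criterion for a ball. In (4) we also assume the classical degeneration of $G/P$ itself. All of these are stated where they are needed, and no result of \cite{KLS} is used. The original proof draws in addition on the cohomology of line bundles on Richardson varieties \cite{BL}, their standard monomial theory \cite{LL}, and Rietsch's closure relations \cite{Rie}. It computes canonical divisors, splits a resolution of $X_u^w$, applies Grauert--Riemenschneider vanishing for split varieties, and develops a theory of $P$-Bruhat intervals. None of these steps occurs below.

Several ideas are borrowed. From \cite{KLS} we keep the reduction to $w\in W^P$, the shelling order, the use of reverse lexicographic slicing, and the device of prolonging an increasing chain inside a coset. The resolution is Brion's \cite{Br}, and the principle that Richardson varieties locally resemble products of Schubert varieties is that of \cite{KWY}. Section~\ref{sec:frob} adapts the standard argument for $F$-regularity \cite{HH,Sm}, which was applied to Schubert varieties in \cite{LRT} and to Richardson varieties in \cite{BaS}; see also \cite{KS}. The rank in \S\ref{sec:only} is the first $F$-splitting number of a pair \cite{AE,BST}. The recursion in \S\ref{sec:grobner} is an algebraic form of Knutson's closure chains \cite{Kn}.

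Parts of the theorem have been approached in other ways. Billey and Coskun \cite{BC} proved (1) in characteristic zero, and Hague \cite{Hag} proved (2) for $P=B$. The local geometry of $\Pi_u^w$ can also be studied through atlases with values in Kac--Moody flag varieties \cite{GKL,Hu,BH}. Short proofs of some related results of \cite{KLS} appear in \cite{BCMP}, and \cite{AGH} makes (4) explicit for Grassmannians.

\section{Bruhat intervals and increasing chains}\label{sec:bruhat}

In this section $W$ is any Coxeter group and $W_P$ is a standard parabolic subgroup. We use three facts from \cite[Chapter 2]{BB}. The map $\pi$ preserves Bruhat order. Each coset $wW_P$ has a least element, and any two of its elements have an upper bound in it. For a simple reflection $s$, the maps $x\mapsto\min(x,xs)$ and $x\mapsto\max(x,xs)$ preserve Bruhat order; this is the lifting property.

\begin{lemma}\label{L:reduceK}
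Every complex $K_u^w$ equals one with $w\in W^P$.
\end{lemma}

\begin{proof}
Suppose $ws<w$ for a simple reflection $s\in W_P$, and put $u'=\min(u,us)$. The two maps above preserve cosets. The first sends $[u,w]$ into $[u',ws]$, and the second sends $[u',ws]$ into $[u,w]$. Hence $K_u^w=K_{u'}^{ws}$, and we induct on the length $\ell(w)$.
\end{proof}

Label each cover $x\lessdot y$ by the reflection $x^{-1}y$. Consecutive labels of a saturated chain are distinct. Given a total order on the reflections, call a saturated chain \defn{increasing} if its labels increase in the direction of travel. This direction is upwards unless we say otherwise.

\begin{prop}[{Dyer \cite[Propositions 2.3 and 4.3]{Dy}}]\label{P:Dyer}
The reflections can be totally ordered, with those of $W_P$ last, so that the following holds for all $x\le y$. There is exactly one increasing chain from $x$ up to $y$, and its label sequence is lexicographically first among the saturated chains from $x$ to $y$. There is also exactly one increasing chain from $y$ down to $x$.
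\end{prop}

The upward and downward statements both come from Dyer's theorem, since the reverse of a reflection order is a reflection order. Fix such an order. A \defn{$P$-chain} is a saturated chain with no label in $W_P$, or equivalently one on which $\pi$ is injective. The existence of a least element in the next lemma is due to Deodhar \cite{De}.

\begin{lemma}\label{L:chain}
Let $x\in W$ and $a\in W/W_P$.
\begin{enumerate}
\item At most one increasing $P$-chain goes up from $x$ and ends in $a$. The same holds for chains going down from $x$.
\item If $a$ contains an element $\ge x$, then the upward chain exists; call it $\gamma(x,a)$. For every $y\in a$ with $y\ge x$, the increasing chain from $x$ to $y$ begins with $\gamma(x,a)$. In particular, $\gamma(x,a)$ ends at the least such $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given two such chains, choose $y\in a$ above both endpoints, or below both in the downward case. Prolong each chain by the increasing chain from its endpoint to $y$. The added steps stay in $a$, so their labels lie in $W_P$ and exceed all earlier labels. The prolonged chains are thus increasing, and so they coincide. Deleting the steps labelled in $W_P$ recovers the original chains.

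(2) In the increasing chain from $x$ to $y$, the steps labelled outside $W_P$ come first. They form an increasing $P$-chain ending in $a$, which by (1) does not depend on $y$.
\end{proof}

\section{Richardson varieties and their projections}\label{sec:proj}

We may take $G$ to be semisimple and simply connected. The following facts are classical; see \cite{Ri} for the first and \cite[Chapters 2 and 3]{BK} for the others.

\begin{lemma}\label{L:classical}\
\begin{enumerate}
\item The set $X_u\cap X^w$ is empty unless $u\le w$. If $u\le w$, it is irreducible and contains $\Xo_u^w:=\Xo_u\cap\Xo^w$ as a dense open subset.
\item Schubert varieties in $X$ and in $Y$ are normal and Cohen--Macaulay.
\item The Bott--Samelson resolution $\theta:Z^w\to X^w$ is projective, $B$-equivariant and an isomorphism over $\Xo^w$, and $R\theta_*\cO_{Z^w}=\cO_{X^w}$. There is a $B^-$-equivariant resolution $Z_u\to X_u$ with the analogous properties.
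\item If $w\in W^P$, then $\pi:X^w\to Y^{\pi(w)}$ is an isomorphism over $\Yo^{\pi(w)}$, and the preimage of this cell is $\Xo^w$.
\end{enumerate}
\end{lemma}

Let $L$ be an ample line bundle on $Y$. For $a\in W/W_P$, let $p_a\in H^0(Y,L)$ be an extremal weight vector that is nonzero at the torus-fixed point $a$. The set $\{p_a\ne0\}$ is the translate of the big cell centered at $a$. It contains $\Yo_a$ and $\Yo^a$, and a one-parameter subgroup of the torus contracts it to $a$. So $p_a$ vanishes on every Schubert variety that misses $a$, and
\begin{equation}\label{E:cells}
\begin{gathered}
Y^a\cap\{p_a\neq0\}=\Yo^a,\qquad Y_a\cap\{p_a\ne0\}=\Yo_a,\\
p_b|_{Y_a}=0\quad\text{unless } b\ge a.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:reducePi}
Every variety $\Pi_u^w$ equals one with $w\in W^P$.
\end{lemma}

\begin{proof}
Take $s$ and $u'$ as in the proof of Lemma~\ref{L:reduceK}. The map $\pi$ factors through the $\mathbb P^1$-bundle $\rho:G/B\to G/P_s$ attached to $s$. We have $\rho(X_u)=\rho(X_{u'})$ and $\rho(X^w)=\rho(X^{ws})$, and both $X^w$ and $X_{u'}$ are unions of fibers of $\rho$. Hence
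\[
\rho(X_u\cap X^w)=\rho(X_u)\cap\rho(X^w)=\rho(X_{u'}\cap X^{ws}).
\]
So $\Pi_u^w=\Pi_{u'}^{ws}$, and we induct on $\ell(w)$.
\end{proof}

The group $\Gamma=B^-\times B^+$ acts on $X\times X$ with orbits $\Xo_u\times\Xo^w$. We will twice use the transversality of opposite cells (compare \cite{Ri}), in the following form.

\begin{lemma}\label{L:smooth}
The map $\mu:\Gamma\times X\to X\times X$, $(b^-,b^+,x)\mapsto(b^-x,b^+x)$, is smooth.
\end{lemma}

\begin{proof}
By equivariance it is enough to show that $d\mu$ is onto at each point $(1,1,x)$. Its image contains the diagonal of $T_xX\oplus T_xX$ and the subspace $\mathfrak b^-x\oplus\mathfrak b^+x$. These span, because $\mathfrak b^-x+\mathfrak b^+x=\mathfrak gx=T_xX$.
\end{proof}

\begin{prop}\label{P:Richardson}
The variety $X_u^w$ is normal and Cohen--Macaulay, and it has a projective resolution $q:Z\to X_u^w$ with $Rq_*\cO_Z=\cO_{X_u^w}$.
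\end{prop}

\begin{proof}
For now give $X_u^w$ the scheme structure of the intersection. Let $Z=Z_u\times_XZ^w$, with its natural map $q$ to $X_u^w$. The maps $Z_u\times Z^w\to X_u\times X^w\to X\times X$ are $\Gamma$-equivariant, and over the diagonal they restrict to $Z\to X_u^w\to X$. Pulling them back along $\mu$ therefore gives a Cartesian square
\[
\begin{array}{ccc}
\Gamma\times Z&\longrightarrow&Z_u\times Z^w\\
\downarrow&&\downarrow\\
\Gamma\times X_u^w&\longrightarrow&X_u\times X^w
\end{array}
\]
whose horizontal maps are smooth and whose left map is $1\times q$. It follows that $Z$ is smooth and that $X_u^w$ is reduced, normal and Cohen--Macaulay. The K\"unneth formula and flat base change give $R(1\times q)_*\cO=\cO$, whence $Rq_*\cO_Z=\cO_{X_u^w}$. In particular $Z$ is connected. Finally, $q$ is an isomorphism over $\Xo_u^w$.
\end{proof}

\section{Frobenius splitting along the boundary of a Schubert variety}\label{sec:frob}

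In this section we prove part (1). The argument takes place in characteristic $p>0$, and Appendix~\ref{sec:zero} transfers its outcome to characteristic zero.

A \defn{splitting} of a variety $M$ is an additive map of sheaves $\phi:\cO_M\to\cO_M$ with $\phi(1)=1$ and $\phi(f^pg)=f\phi(g)$. A closed subset is \defn{compatibly split} if $\phi$ preserves its ideal sheaf. It then inherits a splitting. We quote the following from \cite[\S\S1.1--1.3 and Theorem 2.3.1]{BK}.

\begin{lemma}\label{L:split}\
\begin{enumerate}
\item Finite unions, intersections and irreducible components of compatibly split sets are compatibly split. So is the closure of a compatibly split subset of an open set.
\item On a smooth variety, a splitting $\phi$ corresponds to a section of $\omega^{1-p}$. Let $h$ represent this section in local coordinates $t_1,\dots,t_n$ centered at $x$. Then $\phi(f)(x)^p$ is the coefficient of $(t_1\cdots t_n)^{p-1}$ in $hf$.
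\item There is a splitting $\phi$ of $X$, the \defn{standard splitting}, that is compatible with all $X_u$ and all $X^w$. The corresponding section has divisor $E^-+E^+$, where $E^\pm$ is effective and $B^\pm$-invariant.
\end{enumerate}
\end{lemma}

Since $\pi_*\cO_X=\cO_Y$, the map $\pi_*\phi$ is a splitting of $Y$, also called \defn{standard}. For closed $V\subseteq X$, the ideal sheaf of $\pi(V)$ is the direct image of that of $V$. So all $X_u^w$ and all $\Pi_u^w$ are compatibly split, as observed in \cite{KLS}.

The next lemma says that a high iterate of a splitting removes poles along a compatibly split divisor. It is a variant of \cite[Theorem 1.4.10]{BK}.

\begin{lemma}\label{L:poles}
Let $M$ be a normal variety with a splitting $\phi$, let $c\ne0$ be a regular function whose zero set is compatibly split, and let $n\ge0$. For large $e$, the formula
\[
\psi(f)=\phi^e(f/c^n)
\]
defines an additive map $\cO_M\to\cO_M$ with $\psi(c^nf^{p^e})=f$. It preserves the ideal sheaf of every compatibly split subvariety $V$ on which $c$ is not identically zero.
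\end{lemma}

\begin{proof}
Choose $e$ with $p^e>n\operatorname{ord}_D(c)$ for every component $D$ of $\{c=0\}$. By normality, $\psi$ preserves $\cO_M$ as soon as it preserves each valuation ring $\cO_{M,D}$. Let $t$ be a uniformizer of this ring, so that $\phi$ preserves the ideal $(t)$. For $f\in\cO_{M,D}$ we have $t^{p^e}f/c^n\in(t)$, and hence
\[
t\,\psi(f)=\phi^e(t^{p^e}f/c^n)\in(t).
\]
Thus $\psi(f)\in\cO_{M,D}$. The identity $\psi(c^nf^{p^e})=f$ is immediate. If $f$ vanishes on $V$, then $\psi(f)$ vanishes on $V\cap\{c\ne0\}$, which is dense in $V$.
\end{proof}

\begin{theorem}\label{T:trivial}
Let $u\le w$ with $w\in W^P$. In every characteristic, $R\pi_*\cO_{X_u^w}=\cO_{\Pi_u^w}$ and $\Pi_u^w$ is Cohen--Macaulay.
\end{theorem}

\begin{proof}
By Appendix~\ref{sec:zero} we may work in characteristic $p$. Write $\Pi=\Pi_u^w$ and $d=\dim\Pi$. Let $U\subseteq Y^{\pi(w)}$ be an affine open set that meets $\Pi$ and on which $L$ is trivial. On $U$, the section $p_{\pi(w)}$ becomes a function $c$. Put
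\[
M=X^w\cap\pi^{-1}(U),\qquad V=X_u^w\cap M,\qquad A=\cO(\Pi\cap U).
\]
We must prove the vanishing of the $A$-modules
\begin{equation}\label{E:modules}
H^0(V,\cO_V)/A,\qquad H^i(V,\cO_V)\ \ (i>0),\qquad H^i_\fm(A)\ \ (i<d),
\end{equation}
where $\fm$ ranges over the maximal ideals of $A$.

We first show that each is killed by a power of $c$. By \eqref{E:cells} and Lemma~\ref{L:classical}(4), the proper map $V\to\Pi\cap U$ is an isomorphism over $\{c\ne0\}$. So the modules of the first two kinds are finitely generated and vanish when $c$ is inverted. Moreover $A_c$ is Cohen--Macaulay, by Proposition~\ref{P:Richardson}. Present $A$ as a quotient of a polynomial ring $S$ in $m$ variables. For $i<d$, the finitely generated $A$-module $\Ext_S^{m-i}(A,S)$ then vanishes when $c$ is inverted. By local duality, a power of $c$ that kills it also kills $H^i_\fm(A)$.

Fix one of the modules \eqref{E:modules} and a power $c^n$ that kills it. The variety $M$ is normal. The zero set of $c$ in $M$ is $M\setminus\Xo^w=M\cap\bigcup_{v<w}X^v$, which is compatibly split and does not contain $V$. Lemma~\ref{L:poles} thus gives a map $\psi$ on $\cO_M$ that descends to $\cO_V$. As a map of sheaves of abelian groups, the identity of $\cO_V$ factors as
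\[
\cO_V\xrightarrow{\ f\mapsto f^{p^e}\ }\cO_V\xrightarrow{\ c^n\ }\cO_V\xrightarrow{\ \psi\ }\cO_V .
\]
Since $U$ is normal and $M\to U$ is proper and birational, $\pi_*\cO_M=\cO_U$. So $\cO_{\Pi\cap U}$ is the image of $\pi_*\cO_M$ in $\pi_*\cO_V$, and all three maps preserve it. Cohomology and local cohomology are functors of sheaves of abelian groups, so the three maps act on our module. Their composite is the identity and the middle one is zero. Hence the module is zero.
\end{proof}

A \defn{rational resolution} of a normal variety $\Pi$ is a proper birational map $f:Z\to\Pi$ from a smooth variety such that $Rf_*\cO_Z=\cO_\Pi$ and $Rf_*\omega_Z\cong\omega_\Pi$.

\begin{cor}\label{C:rational}
In every characteristic, $\Pi=\Pi_u^w$ is normal and Cohen--Macaulay, and has a rational resolution.
\end{cor}

\begin{proof}
By Lemma~\ref{L:reducePi} we may assume $w\in W^P$. Then $\Pi$ is Cohen--Macaulay. It is normal because $X_u^w$ is normal and $\pi_*\cO_{X_u^w}=\cO_\Pi$. With $q$ as in Proposition~\ref{P:Richardson}, the map $f=\pi q:Z\to\Pi$ is projective and birational, and $Rf_*\cO_Z=\cO_\Pi$. As $Z$ and $\Pi$ are Cohen--Macaulay of the same dimension, $f^!\omega_\Pi=\omega_Z$. Grothendieck duality \cite{Har} now gives
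\[
Rf_*\omega_Z\cong R\mathcal{H}om(Rf_*\cO_Z,\omega_\Pi)=\omega_\Pi.\qedhere
\]
\end{proof}

\section{Every split subvariety is a projected Richardson variety}\label{sec:only}

Here the characteristic is $p>0$, and our goal is part (2). The proof does not use part (1).

\begin{theorem}\label{T:only}
A subvariety of $Y$ is compatible with the standard splitting if and only if it is one of the $\Pi_u^w$.
\end{theorem}

Let $\phi$ be a splitting of a variety $M$, and let $x$ be a closed point with local ring $(\cO_x,\fm_x)$. Define the \defn{rank} of $\phi$ at $x$ by
\[
r(x)=\dim_k\cO_x/J_x,\qquad J_x=\{f\in\cO_x:\phi(f\cO_x)\subseteq\fm_x\}.
\]

\begin{lemma}\label{L:generic}
If $V\subseteq M$ is a compatibly split subvariety, then $r=p^{\dim V}$ on a dense open subset of $V$.
\end{lemma}

\begin{proof}
For $x\in V$ the ideal of $V$ lies in $J_x$, so $r(x)$ may be computed on $V$. Let $F$ be the Frobenius map. On the smooth locus of $V$, the sheaf $F_*\cO_V$ is a vector bundle of rank $p^{\dim V}$, and $r(x)$ is the rank at $x$ of the bilinear form $(f,g)\mapsto\phi(fg)$ on this bundle. Over the function field the form is nondegenerate, since $\phi(f\cdot f^{-1})=1$.
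\end{proof}

\begin{lemma}\label{L:constant}
The rank of the standard splitting of $X$ is constant on each $\Xo_u^w$.
\end{lemma}

\begin{proof}
Let $\fm_x^{[p]}$ be the ideal generated by the $p$th powers of the elements of $\fm_x$. For an effective divisor $D$ on a smooth variety, let $r(D,x)$ be the rank of multiplication by a local equation of $D$ on the vector space $\cO_x/\fm_x^{[p]}$. If $g$ is a smooth map of relative dimension $n$ and $g(y)=x$, then $\cO_y/\fm_y^{[p]}$ is free of rank $p^n$ over $\cO_x/\fm_x^{[p]}$. Therefore
\begin{equation}\label{E:pullback}
r(g^*D,y)=p^n\,r(D,x).
\end{equation}

In the notation of Lemma~\ref{L:split}(2) we have $J_x=\{f:hf\in\fm_x^{[p]}\}$. So $r(x)=r(E,x)$, where $E=E^-+E^+$. Consider the $\Gamma$-invariant divisor $E'=E^-\times X+X\times E^+$ on $X\times X$. Its pullback under the smooth map $\mu$ is $\Gamma\times E$, which is also the pullback of $E$ under the projection $\Gamma\times X\to X$. Applying \eqref{E:pullback} to both maps at $(1,1,x)$ gives
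\[
p^{\dim X}\,r(E,x)=r\bigl(E',(x,x)\bigr).
\]
The right side depends only on the $\Gamma$-orbit of $(x,x)$. For $x\in\Xo_u^w$, that orbit is $\Xo_u\times\Xo^w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:only}]
We saw in \S\ref{sec:frob} that the $X_u^w$ and $\Pi_u^w$ are compatibly split. For the converse, first let $V'\subseteq X$ be a compatibly split subvariety. Its generic point lies in some $\Xo_u^w$, so $V'\subseteq X_u^w$. The two lemmas give $p^{\dim V'}=p^{\dim X_u^w}$, and hence $V'=X_u^w$.

Now let $V\subseteq Y$ be a compatibly split subvariety, and choose $w\in W^P$ such that $\Yo^{\pi(w)}$ contains its generic point. The map $X^w\to Y^{\pi(w)}$ respects the inherited splittings and identifies the two open cells. Thus $V\cap\Yo^{\pi(w)}$ corresponds to a compatibly split subvariety of $\Xo^w$. Its closure $V'$ is compatibly split in $X^w$, and so in $X$. By the first paragraph $V'$ is a Richardson variety, and $V=\pi(V')$.
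\end{proof}

\section{Shelling \texorpdfstring{$K_u^w$}{the projected complex}}\label{sec:shelling}

\subsection{Shellings and balls}
Let $K$ be a finite pure simplicial complex of dimension $d$. Its faces of dimension $d$ are \defn{facets}, and those of dimension $d-1$ are \defn{ridges}. An ordering of the facets is a \defn{shelling} if, among the faces of each facet that lie in no earlier facet, there is a unique minimal one. By a theorem of Danaraj and Klee \cite{DK}, a shellable complex is a ball if every ridge lies in at most two facets and some ridge lies in only one.

We return to the setting of \S\ref{sec:bruhat}. In view of Lemma~\ref{L:reduceK}, part (3) follows from the next statement.

\begin{theorem}\label{T:ball}
Let $u\le w$ with $w\in W^P$. Then $K_u^w$ is a ball of dimension $\ell(w)-\ell(u)$. The map $C\mapsto\pi(C)$ is a bijection from the $P$-chains from $u$ to $w$ onto its facets, and the lexicographic order on these chains is a shelling.
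\end{theorem}

\subsection{The first facet containing a face}
Let $\sigma$ be a face of $K_u^w$. Write $\sigma\cup\{\pi(w)\}=\{a_1<\dots<a_n\}$, and choose a chain $x_1<\dots<x_n$ in $[u,w]$ with $x_i\in a_i$. Put $z_0=u$, and let $z_i$ be the endpoint of $\gamma(z_{i-1},a_i)$. By Lemma~\ref{L:chain}(2) and induction, $z_i$ exists and $z_i\le x_i$. Since $w$ is least in its coset, $z_n=w$. The pieces $\gamma(z_{i-1},a_i)$ therefore join to form a $P$-chain $\gamma(\sigma)$ from $u$ to $w$, which depends only on $\sigma$ and whose image contains $\sigma$. Hence $K_u^w$ is pure of dimension $\ell(w)-\ell(u)$, and its facets are the images of the $P$-chains from $u$ to $w$.

Let $C$ be such a chain. A \defn{descent} of $C$ is an element other than $u$ and $w$ at which the incoming label exceeds the outgoing one. Let $D(C)$ be the image under $\pi$ of the set of descents.

\begin{lemma}\label{L:first}
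Let $\sigma\subseteq\pi(C)$. If $D(C)\subseteq\sigma$, then $\gamma(\sigma)=C$. Otherwise $\gamma(\sigma)$ strictly precedes $C$ in lexicographic order.
\end{lemma}

\begin{proof}
Cut $C$ at its elements $y_i\in a_i$. If $D(C)\subseteq\sigma$, then the pieces are increasing $P$-chains. By Lemma~\ref{L:chain}(1) they agree, one after another, with the pieces of $\gamma(\sigma)$.

Otherwise some piece is not increasing, so there is a first piece that differs from its counterpart in $\gamma(\sigma)$. It runs from $z_{i-1}$ to $y_i$ for some $i$. It does not begin with $\gamma(z_{i-1},a_i)$, because $C$ meets $a_i$ only once. By Lemma~\ref{L:chain}(2), the lexicographically first chain from $z_{i-1}$ to $y_i$ does begin with $\gamma(z_{i-1},a_i)$. So at the step where $C$ leaves $\gamma(\sigma)$, it has the larger label.
\end{proof}

\subsection{Proof of Theorem~\ref{T:ball}}
Lemma~\ref{L:first} gives $\gamma(\pi(C))=C$, so distinct chains give distinct facets. It also shows that $\gamma(\sigma)$ gives the first facet containing $\sigma$. The faces of $\pi(C)$ lying in no earlier facet are therefore exactly those containing $D(C)$, and the lexicographic order is a shelling.

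If $u=w$ the complex is a point, so assume $u<w$. Every facet contains $\pi(u)$ and $\pi(w)$. Hence there are ridges omitting one of these vertices, and each of them lies in only one facet. Let $\sigma$ be any other ridge, let $\pi(C)$ be a facet containing it, and let $x$ be the element of $C$ with $\pi(x)\notin\sigma$. If $x$ is not a descent, then $C=\gamma(\sigma)$. If $x$ is a descent, travel down $C$ from $w$ and cut it at every element other than $x$. Each piece is increasing in the downward direction, so by Lemma~\ref{L:chain}(1) the pieces are determined, one after another, by $\sigma$. Thus $\sigma$ lies in at most two facets, and the Danaraj--Klee theorem applies. \qed

\section{Initial ideals in the minuscule case}\label{sec:grobner}

Now let $Y$ be \defn{minuscule}: $P$ is the maximal parabolic attached to a minuscule fundamental weight. Take $L$ to be the line bundle of that weight. Then the $p_a$ form a basis of $H^0(Y,L)$, and they embed $Y$ in the projective space with coordinate ring $S=k[p_a:a\in W/W_P]$. We write $I(V)\subseteq S$ for the ideal of a closed set $V$.

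Fix a total order $\prec$ on $W/W_P$ extending Bruhat order. Initial ideals $\In J$ are taken in the \defn{reverse lexicographic order}: of two monomials of equal degree, the smaller is the one with the larger exponent at the $\prec$-first variable where they differ. The \defn{Stanley--Reisner ideal} of a complex on $W/W_P$ is spanned by the monomials whose support is not a face.

The classical theorem of Hodge and Seshadri \cite{Se} (see also \cite{SW}) says that $S/I(Y)=\bigoplus_{n\ge0}H^0(Y,L^n)$, and that $\In I(Y)$ is generated by the $p_ap_b$ with $a,b$ incomparable in Bruhat order. This is the standard Gr\"obner degeneration of $Y$. Part (4) describes its effect on $\Pi_u^w$.

\begin{theorem}\label{T:initial}
For all $u\le w$, and in every characteristic, $\In I(\Pi_u^w)$ is the Stanley--Reisner ideal of $K_u^w$.
\end{theorem}

Put $N_a=(p_b:b\prec a)$. We begin with a standard property of the term order; compare \cite[Proposition 15.12]{Ei}.

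\begin{lemma}\label{L:revlex}
Let $J\subseteq S$ be a homogeneous ideal. Then $\In(J+N_a)=\In J+N_a$. For a monomial $m\notin N_a$, we have $p_am\in\In J$ if and only if $m\in\In\bigl((J+N_a):p_a\bigr)$.
\end{lemma}

\begin{proof}
In each degree, the monomials in $N_a$ are smaller than all others. So adding an element of $N_a$ of the same degree to a form does not change an initial monomial that lies outside $N_a$. This proves the first claim, and lets us assume $J\supseteq N_a$ in the second. If a form $f\in J$ has initial monomial $p_am$, then all its terms lie in $N_a+(p_a)$. Deleting the terms in $N_a$ and dividing by $p_a$ gives an element of $J:p_a$ with initial monomial $m$. For the converse, multiply by $p_a$.
\end{proof}

By Lemma~\ref{L:chain}(2), the set $a\cap[u,w]$ is empty or has a least element.

\begin{lemma}\label{L:colon}
In characteristic $p$, the ideal $(I(\Pi_u^w)+N_a):p_a$ is $S$ if $a\cap[u,w]$ is empty, and is $I(\Pi_z^w)$ if $a\cap[u,w]$ has least element $z$.
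\end{lemma}

\begin{proof}
We first show that $I(\Pi_u^w)+N_a$ is radical. By Lemma~\ref{L:revlex}, $I(Y)+N_a$ has a squarefree initial ideal, so it is radical. By \eqref{E:cells} it is then the ideal of the compatibly split set $Y'=\bigcup_{b\succeq a}Y_b$. Thus $I(\Pi_u^w)+N_a=I(\Pi_u^w)+I(Y')$. The splitting of $Y$ induces a splitting $\phi$ of the section ring $S/I(Y)$ that preserves the ideals of compatibly split sets \cite[Lemma 1.1.14]{BK}, and hence their sums. An ideal preserved by $\phi$ is radical, since $\phi(f^p)=f$.

The colon ideal is therefore the ideal of the closure of the set of points of $\Pi_u^w$ at which $N_a$ vanishes and $p_a$ does not. By \eqref{E:cells}, this set is
\[
\Pi_u^w\cap\Yo_a=\bigcup_{v\in a\cap[u,w]}\pi(\Xo_v\cap X^w),
\]
where we used $\pi^{-1}(\Yo_a)=\bigcup_{v\in a}\Xo_v$. It is empty if $a\cap[u,w]$ is. Otherwise $a\cap[u,w]=a\cap[z,w]$, so the set equals $\Pi_z^w\cap\Yo_a$. This is open in the irreducible variety $\Pi_z^w\subseteq Y_a$ and contains the fixed point $a$, so its closure is $\Pi_z^w$.
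\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:initial}]
By Appendix~\ref{sec:zero} we may work in characteristic $p$. Let $a_1\preceq\dots\preceq a_n$. Since $\prec$ extends Bruhat order, $\{a_1,\dots,a_n\}$ is a face of $K_u^w$ exactly when
\begin{equation}\label{E:lift}
u\le x_1\le\dots\le x_n\le w\quad\text{for some }x_i\in a_i.
\end{equation}
We show by induction on $n$, for all $u\le w$ at once, that \eqref{E:lift} is equivalent to $p_{a_1}\cdots p_{a_n}\notin\In I(\Pi_u^w)$. For $n=0$ both conditions hold. For $n>0$, apply Lemmas~\ref{L:revlex} and~\ref{L:colon} with $a=a_1$. If $a_1\cap[u,w]$ is empty, both conditions fail. If it has least element $z$, then
\[
p_{a_1}\cdots p_{a_n}\notin\In I(\Pi_u^w)\iff p_{a_2}\cdots p_{a_n}\notin\In I(\Pi_z^w).
\]
By induction, the right side says that $z\le x_2\le\dots\le x_n\le w$ for some $x_i\in a_i$. As $z$ is the least possible value of $x_1$, this is \eqref{E:lift}.
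\end{proof}

\appendix

\section{Positive characteristic suffices}\label{sec:zero}

We deduce Theorems~\ref{T:trivial} and~\ref{T:initial} in characteristic zero from the same theorems over the fields $\overline{\mathbb F}_p$. This is the usual reduction modulo $p$; compare \cite[\S1.6]{BK}.

The flag varieties, their Schubert cells, the map $\pi$, the bundle $L$ and suitable multiples of the $p_a$ are defined over $\Z$. Both theorems are insensitive to field extension, so we may work over $\Q$. Let $\mathcal X\to\mathcal P$ be the map between the closures of $X_u^w$ and $\Pi_u^w$ in the flag schemes over $\Z$. In the minuscule case, also let $\mathcal C$ be the closure of the affine cone over $\Pi_u^w$. For all but finitely many primes $p$, closures, intersections and images commute with passage to the fiber at $p$, and the fibers of $\mathcal X$, $\mathcal P$ and $\mathcal C$ are geometrically reduced \cite[\S\S9.5, 9.7]{EGA}. Their geometric fibers are then $X_u^w$, $\Pi_u^w$ and its cone over $\overline{\mathbb F}_p$.

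Being Cohen--Macaulay is a constructible property of fibers \cite[\S9.9]{EGA}, so it passes to the generic fiber of $\mathcal P$. After inverting finitely many primes, the sheaves $R^i\pi_*\cO_{\mathcal X}$ have no $\Z$-torsion. The long exact sequence for multiplication by $p$ then shows that their formation commutes with reduction modulo $p$. So the coherent sheaves $\pi_*\cO_{\mathcal X}/\cO_{\mathcal P}$ and $R^i\pi_*\cO_{\mathcal X}$, for $i>0$, vanish on almost all closed fibers, and hence on the generic fiber. This gives Theorem~\ref{T:trivial}.

Finally, invert the denominators in the reduced Gr\"obner basis of $I(\Pi_u^w)$ over $\Q$. The monomials outside $\In I(\Pi_u^w)$ then form a basis of the coordinate ring of $\mathcal C$ over the localized integers. So the Gr\"obner basis remains one modulo almost every $p$, with the same initial monomials. This gives Theorem~\ref{T:initial}.

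\end{document}
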